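\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\setlist{itemsep=3pt,topsep=5pt}
\numberwithin{equation}{section}
\title{Asymmetric Capacitated Vehicle Routing\\at the Ratio of Asymmetric TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that asymmetric capacitated vehicle routing, with unit, splittable, or unsplittable demands, has a polynomial-time $(R_*+\varepsilon)$-approximation for every fixed $\varepsilon>0$. Here $R_*\approx12.2604$ is the best factor known for its special case, asymmetric TSP [Hajiaghayi, Yun, 2026]. The bound is relative to the two-index relaxation. Previous algorithms added $1$ to the TSP factor for unit and splittable demands, and $1+\ln2$ for unsplittable demands. We also improve these additive terms when the TSP algorithm is an arbitrary $\alpha$-approximation with $\alpha>2$. In that range, this gives a directed counterpart of the improvement over tour partitioning for symmetric metrics [Blauth, Traub, Vygen, 2023], whose extension was open. The first result offsets the cost of returning to the depot by the dual weight that a set of round trips visits. The second rounds a two-layer relaxation in which those returns escape the TSP approximation factor.
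\end{abstract}

\section{Introduction}
In the asymmetric capacitated vehicle routing problem (ACVRP), we are given a finite directed metric $(V,d)$, a depot $r\in V$, and a demand $q_v\in[0,1]$ for each client $v\ne r$. A \emph{route} is a closed walk through $r$ that delivers at most one unit in total to the clients on it. We seek routes of minimum total length that visit every client and meet every demand. Demands are \emph{splittable} if several routes may share a client's demand, and \emph{unsplittable} otherwise. \emph{Unit demands} are unsplittable and all equal to $1/Q$ for an integer $Q$. When the total demand is at most one, the problem is the asymmetric traveling salesman problem (ATSP).

The classical approach computes a traveling salesman tour and cuts it into routes~\cite{HR85,AG87,AG90}. From an $\alpha$-approximation for ATSP, it obtains factor $\alpha+1$ for unit and splittable demands and $\alpha+2$ for unsplittable demands. The latter was reduced to $\alpha+1+\ln2+\varepsilon$ by Friggstad, Mousavi, Rahgoshay, and Salavatipour~\cite{FMRS22}. The smallest known value of $\alpha$ is $R_*+\varepsilon$, due to Hajiaghayi and Yun~\cite{HY26}, where
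\[
 R_*=6+\sqrt2+\sqrt{15+6\sqrt2}\approx12.2604 .
\]
We remove the additive term altogether. Write $\LP$ for the optimum of the two-index relaxation~\eqref{eq:two-index}.

\begin{theorem}[Approximation guarantee]\label{thm:main}
For every fixed $\varepsilon>0$, a polynomial-time algorithm returns an unsplittable ACVRP solution of cost at most $(R_*+\varepsilon)\LP$. Hence all three variants have an $(R_*+\varepsilon)$-approximation, and the relaxation has integrality ratio at most $R_*$.
\end{theorem}

Any smaller factor would improve the best known guarantee for ATSP. The proof uses the augmentation theorem of~\cite{HY26}, which extends a partial tour at a cost that decreases with the dual weight already visited. We show that whenever cutting a tour is expensive, either the ATSP relaxation is well below $\LP$ or some cheap partial tour visits much of this weight.

Our second result places no requirement on how the ATSP algorithm works, so it also applies to future algorithms. Its proof does not use the augmentation theorem.

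\begin{theorem}[Reduction to ATSP]\label{thm:reduction}
Fix a rational $\alpha>2$, and put
\[
 \eta=\frac1{74}\min\left\{1,\frac{\alpha-2}{7}\right\}^2 .
\]
A polynomial-time $\alpha$-approximation for ATSP gives polynomial-time algorithms for ACVRP with factors
\[
 \begin{aligned}
  \text{unit or splittable demands:}\qquad&\alpha+1-\eta,\\
  \text{unsplittable demands:}\qquad&\alpha+1+\ln2-\eta/2 .
 \end{aligned}
\]
\end{theorem}

The theorem does not cover $1<\alpha\le2$, and we leave that range open. No ATSP algorithm with such a factor is known.

\paragraph{Relation to previous work.}
Table~\ref{tab:history} lists the guarantees. For symmetric metrics, Blauth, Traub, and Vygen~\cite{BTV23} gave the first constant improvement over tour partitioning, for every $\alpha>1$. They isolate the instances on which the radial lower bound is nearly tight, and find an almost optimal tour for those. Their construction relies on undirected forests and parity correction. Zhao and Xiao~\cite{ZX26} note that it is unclear whether this method extends to asymmetric metrics. Theorem~\ref{thm:reduction} follows the same case distinction and also cuts each optimal route at its farthest client, but it needs a different tour algorithm.

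\begin{table}[tb]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}lrr@{}}
\toprule
Work & Unit or splittable & Unsplittable\\
\midrule
Tour partitioning~\cite{HR85,AG87,AG90} & $\alpha+1$ & $\alpha+2$\\
Friggstad et al.~\cite{FMRS22} & --- & $\alpha+1+\ln2+\varepsilon$\\
\textbf{Theorem~\ref{thm:reduction}} ($\alpha>2$) & $\alpha+1-\eta$ & $\alpha+1+\ln2-\eta/2$\\
\midrule
Earlier reductions applied to~\cite{HY26} & $\approx13.26$ & $\approx13.95$\\
\textbf{Theorem~\ref{thm:main}} & $\approx12.26$ & $\approx12.26$\\
\bottomrule
\end{tabular}
\caption{Approximation factors for ACVRP. In the upper part, $\alpha$ is the factor of an arbitrary ATSP algorithm.}
\label{tab:history}
\end{table}

Both proofs work with laminar dual solutions, as do the constant-factor ATSP algorithms of Svensson, Tarnawski, and V\'egh~\cite{STV20} and Traub and Vygen~\cite{TV22,TV25}. The second also uses Svensson's algorithm~\cite{Sve15} and regret distances~\cite{BCK07,FS14}. Christalla and Traub~\cite{CT26} recently adapted the ATSP machinery to preserve the degrees of depots, and applied this to regret-bounded routing. Our Theorem~\ref{thm:depot} is a related refinement. It preserves a second cost function, which may vary from arc to arc.

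\paragraph{Organization.}
Section~\ref{sec:overview} outlines both arguments, and Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:backbone} constructs the tour for Theorem~\ref{thm:main}. Sections~\ref{sec:svensson} and~\ref{sec:layers} construct the tour for Theorem~\ref{thm:reduction}. Section~\ref{sec:guarantees} derives the two guarantees. Appendix~\ref{app:partition} verifies tour partitioning in directed metrics.

\section{Technical overview}\label{sec:overview}
We keep the partitioning step and change the tour that it receives. Define the round-trip distance and the \emph{radial bound} by
\[
 \ell(v)=d(r,v)+d(v,r),\qquad \Delta=\sum_{v\ne r}q_v\ell(v).
\]
Partitioning a tour $T$ costs at most $d(T)+\Delta$ for splittable demands and $d(T)+2\Delta$ for unsplittable demands. The usual analysis bounds $d(T)$ and $\Delta$ separately. We show that a large value of $\Delta$ makes a better tour available.

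\subsection{Trading the radial bound for coverage}
An optimal dual solution of the ATSP relaxation assigns weights to a laminar family of sets. A connected partial tour, called a \emph{backbone}, covers the sets that it visits. The augmentation theorem completes it at a price of about $R_*$ per unit of missed weight, but only $2$ per unit of covered weight.

We grow a backbone from the depot. We add a round trip to a client $v$ whenever its length, less the missed weight that it enters, is below $\ell(v)/2$. Such a trip costs at most four times the weight that it newly covers. When none remains, every round trip to every client $v$ spends at least $\ell(v)/2$ on something other than entering missed sets. A solution of the relaxation must contain round trips for all demands. Its cost therefore exceeds the missed weight by at least $\Delta/2$, and the large price applies to at most $\LP-\Delta/2$. This saving pays for the backbone and for partitioning.

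\subsection{Separating regret from returns}
An arbitrary ATSP algorithm gives no discount for covered weight. In that setting it suffices to treat instances with $\Delta$ close to the optimum. An optimal route then typically follows a nearly shortest path to its farthest client and a nearly shortest path back. We represent the two halves in separate layers. Arcs within a layer pay only their regret, which is small in total. The arc that changes layers at $p$ pays the round-trip distance $\ell(p)$.

Each client may be visited in either layer. Assigning it to the layer that covers it better loses a factor two, which is the source of the condition $\alpha>2$. What remains is an ATSP instance in which almost all cost lies on arcs that change layers.

\subsection{Paying for returns once}
Every cycle that changes layers passes through the depot. Svensson's algorithm builds its tour from cycles avoiding the depot and one final rounded circulation. Only that circulation can change layers, and minimum-cost rounding does not increase its cost on those arcs. The ATSP approximation factor thus multiplies the regret and an arbitrarily small share of the returns. The result is a tour of cost close to twice the optimum.

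\section{Preliminaries}\label{sec:prelim}
All data are rational, and there is at least one client. We write $\OPT$ for the optimum of the variant under discussion. The arcs entering a set $S$ form $\delta^-(S)$. We identify an arc multiset with its multiplicity vector, and call it \emph{Eulerian} if this vector is a circulation. A \emph{tour} is a connected Eulerian multigraph containing every vertex. Cycles are simple and directed.

\subsection{Lower bounds and tour partitioning}
The two-index relaxation, on the complete digraph on $V$, is
\begin{equation}\label{eq:two-index}
 \LP=\min\bigl\{d(x):\ x\ge0\text{ a circulation},\
 x(\delta^-(S))\ge\max\{1,q(S)\}\ \ (\emptyset\ne S\subseteq V\setminus\{r\})\bigr\}.
\end{equation}
Every solution of any variant is feasible here, so $\LP\le\OPT$. We need the radial bound for arbitrary arc costs.

\begin{lemma}[Radial bound]\label{lem:radial}
If $x$ is feasible for~\eqref{eq:two-index} and $h$ is a nonnegative arc cost, then
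\[
 h(x)\ge\sum_{v\ne r}q_v\bigl(\dist_h(r,v)+\dist_h(v,r)\bigr).
\]
In particular, $\Delta\le\LP$.
\end{lemma}
\begin{proof}
By the max-flow min-cut theorem, some flow $f\le x$ sends $q_v$ units from $r$ to each client $v$. Since $x$ is a circulation, $x-f$ sends $q_v$ units from each client $v$ to $r$. Decompose both flows into paths and cycles.
\end{proof}

\begin{proposition}[Tour partitioning~\cite{HR85,AG87,AG90,FMRS22}]\label{prop:partition}
From a tour $T$ of $(V,d)$, one can compute in polynomial time
\begin{enumerate}[label=(\roman*)]
\item for unit or splittable demands, a solution of cost at most $d(T)+\Delta$;
\item an unsplittable solution of cost at most $d(T)+2\Delta$;
\item for fixed $\varepsilon>0$, an unsplittable solution of cost at most $d(T)+\Delta+(\ln2+\varepsilon)\OPT$.
\end{enumerate}
\end{proposition}

\subsection{Laminar duals and coverage}
Consider any strongly connected digraph with vertex set $V$, root $r$, and costs $c\ge0$. Its \emph{subtour LP} minimizes $c(x)$ over circulations $x\ge0$ with $x(\delta^-(S))\ge1$ for all nonempty $S\subseteq V\setminus\{r\}$. The dual maximizes $\sum_Sw_S$ over potentials $\pi$ and weights $w\ge0$ on these sets, subject to
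\begin{equation}\label{eq:dual}
 c(uv)+\pi_u-\pi_v-\sum_{S:\,uv\in\delta^-(S)}w_S\ge0\qquad\text{for every arc }uv .
\end{equation}
An arc is \emph{tight} if equality holds. An optimal primal solution, and an optimal dual solution whose support $\mathcal L$ is laminar, can be computed in polynomial time~\cite{Kar96,STV20}. Let $M=\sum_{L\in\mathcal L}w_L$ be their common value. For a vertex set $X$, or a multigraph with that vertex set, put
\[
 \cov(X)=\sum_{L\in\mathcal L:\,L\cap X\ne\emptyset}w_L .
\]

Traub and Vygen~\cite{TV22} make the dual sets strongly connected by deleting the arcs outside the primal support and shrinking the sets. Our backbone needs those arcs. We therefore use two variants of their argument, one before the backbone is chosen and one afterwards.

\begin{lemma}[Tight connectivity]\label{lem:tight}
In polynomial time one can find an optimal dual solution with laminar support in which the tight arcs inside each $L\in\mathcal L$ form a strongly connected digraph on $L$.
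\end{lemma}
\begin{proof}
Process the sets of a laminar optimum by nondecreasing size. Suppose the current set $L$ fails the condition. Let $S$ be a strong component of its tight subgraph that no tight arc enters from $L\setminus S$. Each proper subset of $L$ in the family already satisfies the condition, so it lies inside $S$ or is disjoint from $S$. Adding $S$ therefore preserves laminarity, and $S$ satisfies the condition.

Move weight from $L$ to $S$ until $w_L=0$ or an arc from $L\setminus S$ to $S$ becomes tight. Only those arcs lose slack in~\eqref{eq:dual}, and only arcs entering $L$ gain slack. The solution remains optimal, and no arc inside $L$ or inside a processed set ceases to be tight. Each step removes $L$ or creates a tight arc inside it, so polynomially many steps suffice.
\end{proof}

A \emph{strongly laminar instance} $(G,\mathcal L,x,w)$ has a laminar family $\mathcal L$ with positive weights $w$, and a feasible subtour solution $x$ with support $G$. For every $L\in\mathcal L$, the digraph $G[L]$ is strongly connected and $x(\delta^-(L))=1$. The \emph{induced cost} of a circulation $F$ on $G$ is $\sum_Lw_LF(\delta^-(L))$.

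\begin{lemma}[Passing to the support]\label{lem:support}
Let $x$ and $(\pi,w)$ be optimal primal and dual solutions, with $w$ of laminar support, and let $X\subseteq V$. In polynomial time one can shrink the dual sets to obtain a strongly laminar instance on the support $G$ of $x$, with $M$ and $\cov(X)$ unchanged. The induced cost of every circulation $F$ on $G$ is $c(F)$.
\end{lemma}
\begin{proof}
By complementary slackness, every arc of $G$ is tight and $x(\delta^-(L))=1$ for $L\in\mathcal L$. Hence $c(F)=\sum_Lw_LF(\delta^-(L))$ for every circulation $F$ on $G$.

Let $S_1,\dots,S_k$ be the strong components of $G[L]$ in topological order, and put $S_0=V\setminus L$. We show by induction on $i$ that the arcs of $G$ entering $S_i$ are exactly those leaving $S_{i-1}$. An arc entering $S_i$ starts in one of $S_0,\dots,S_{i-1}$, and the induction hypothesis excludes all but the last. These arcs carry at least one unit of $x$. The arcs leaving $S_{i-1}$ carry exactly one unit, by balance and the induction hypothesis. As $x$ is positive on $G$, the two arc sets coincide. It follows that every circulation on $G$ enters $S_i$ and $L$ equally often.

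Replace each $L$ by one of its strong components, choosing one that meets $X$ whenever $L$ does. Add the weights of sets that become equal. If $L'\subseteq L$, a strong component of $G[L']$ lies within a single strong component of $G[L]$, so the new family is laminar.
\end{proof}

The next observation is the nice-path construction of~\cite[Lemma~7.5]{TV25}, applied to a given walk.

\begin{lemma}[Consecutive visits]\label{lem:consecutive}
Let $\mathcal J$ be a laminar family whose sets induce strongly connected subgraphs of a digraph $G'$. In any walk, one can replace subwalks by paths in the digraphs $G'[J]$, $J\in\mathcal J$, so that the endpoints are unchanged and the visits to each $J$ are consecutive.
\end{lemma}
\begin{proof}
Process the sets by nonincreasing size. Replace the subwalk from the first to the last visit to $J$ by a path in $G'[J]$. Consider a set $J'$ processed earlier. If $J\subseteq J'$, the deleted and inserted parts both lie in $J'$. Otherwise $J'$ is disjoint from $J$, and either all its visits are deleted or none is. In both cases the visits to $J'$ remain consecutive.
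\end{proof}

\subsection{Algorithmic primitives}
We use three results from the literature, besides integrality of minimum-cost circulations and linear programming by separation~\cite{GLS88}.

\begin{theorem}[Augmentation {\cite[Theorem~6.4 with $W=V$, and Section~7.1]{HY26}}]\label{thm:augment}
Fix a rational $\rho>R_*$. Given a strongly laminar instance and a connected Eulerian multigraph $B$ on a nonempty subset of its vertices, one can compute in polynomial time an Eulerian multiset $F$ of arcs of $G$ such that $B\cup F$ is a tour. The induced cost of $F$ is at most
\[
 \rho M-(\rho-2)\cov(B).
\]
\end{theorem}

The weights in~\cite{HY26} are $y_L=w_L/2$. A single vertex is an admissible $B$. We apply the theorem to a backbone whose arcs need not belong to $G$. The definition of a partial backbone in~\cite{HY26} permits this, and the proof treats $V(B)$ as a designated vertex set that need not induce a connected subgraph; see Lemma~3.3 and Section~6.1 there.

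\begin{theorem}[ATSP rounding~\cite{TV25}]\label{thm:atsp}
A polynomial-time algorithm finds a tour of cost at most $18$ times the optimum of the subtour LP.
\end{theorem}

\begin{theorem}[Splitting off~\cite{Fra89,Jac88}]\label{thm:splitting}
In an Eulerian directed multigraph, the arcs entering a vertex $p$ can be paired with those leaving it so that replacing each pair $up,pv$ by $uv$ preserves the maximum number of arc-disjoint paths between any two vertices other than $p$.
\end{theorem}

\section{A backbone of cheap round trips}\label{sec:backbone}
This section constructs a tour whose cost leaves room for three copies of the radial bound. Partitioning needs only two.

\begin{theorem}[Tour with radial credit]\label{thm:credit}
For every fixed rational $\rho>R_*$, one can compute in polynomial time a tour $T$ of $(V,d)$ with
\[
 d(T)+3\Delta\le\rho\LP .
\]
\end{theorem}

Apply Lemma~\ref{lem:tight} to the complete digraph with costs $d$. Every solution of~\eqref{eq:two-index} is feasible for the subtour LP, so $M\le\LP$. For a multigraph $B$, let $\mathcal L_B$ consist of the sets of $\mathcal L$ that it misses. Define the \emph{residual cost}
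\[
 h_B(uv)=d(u,v)+\pi_u-\pi_v-\sum_{L\in\mathcal L_B:\,uv\in\delta^-(L)}w_L .
\]
It is nonnegative by~\eqref{eq:dual}. Every circulation $x$ satisfies
\begin{equation}\label{eq:residual}
 d(x)=h_B(x)+\sum_{L\in\mathcal L_B}w_L\,x(\delta^-(L)).
\end{equation}

\begin{lemma}[Backbone]\label{lem:backbone}
One can compute in polynomial time a connected Eulerian multigraph $B$ containing $r$ such that
\[
 d(B)\le4\cov(B),\qquad M-\cov(B)+\tfrac12\Delta\le\LP .
\]
\end{lemma}
\begin{proof}
Start with the single vertex $r$. Suppose that some client $v$ satisfies
\begin{equation}\label{eq:cheap}
 \dist_{h_B}(r,v)+\dist_{h_B}(v,r)<\tfrac12\ell(v).
\end{equation}
Take $h_B$-shortest paths from $r$ to $v$ and from $v$ to $r$. Apply Lemma~\ref{lem:consecutive} to each, with $\mathcal J=\mathcal L_B$ and with $G'$ the digraph of tight arcs.

An inserted arc is tight and lies inside a missed set $J$. Any set of $\mathcal L$ that it enters is contained in $J$, and is therefore missed as well. Thus inserted arcs have residual cost zero. The two resulting walks form a closed walk $C$ through $r$ and $v$, with
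\[
 h_B(C)<\tfrac12\ell(v)\le\tfrac12d(C).
\]
Let $k$ be the total weight of the missed sets that $C$ visits. Since $C$ enters each of them at most twice,~\eqref{eq:residual} gives $d(C)\le h_B(C)+2k$. Hence $d(C)<4k$. Add $C$ to $B$. This increases the coverage by $k>0$ and preserves the first inequality of the lemma.

Each step removes a set from $\mathcal L_B$. After at most $|\mathcal L|$ steps, no client satisfies~\eqref{eq:cheap}. Let $\bar x$ be optimal for~\eqref{eq:two-index}. Lemma~\ref{lem:radial} now gives $h_B(\bar x)\ge\Delta/2$. Since $\bar x(\delta^-(L))\ge1$ for every missed set,~\eqref{eq:residual} yields
\[
 \LP=d(\bar x)\ge\tfrac12\Delta+M-\cov(B).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:credit}]
Take $B$ from Lemma~\ref{lem:backbone}, and let $N=M-\cov(B)$ be its missed weight. Apply Lemma~\ref{lem:support} with $X=V(B)$, and then Theorem~\ref{thm:augment}. The resulting tour $T=B\cup F$ satisfies
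\[
 d(T)\le4\cov(B)+\rho N+2\cov(B).
\]
We have $\cov(B)\le\LP-N$ because $M\le\LP$, and $\Delta\le2(\LP-N)$ by Lemma~\ref{lem:backbone}. Therefore
\[
 d(T)+3\Delta\le\rho N+12(\LP-N)\le\rho\LP,
\]
as $\rho>12$ and $N\le\LP$.
\end{proof}

\section{Svensson's algorithm with depot costs}\label{sec:svensson}
We turn to the tour needed for Theorem~\ref{thm:reduction}. In a digraph with root $r$, call a subgraph \emph{local} if it avoids $r$. A \emph{depot cost} is a nonnegative arc cost that vanishes on every local cycle. It then vanishes on every local Eulerian multigraph, and inside every local strongly connected subgraph.

\begin{theorem}[Rounding with a depot cost]\label{thm:depot}
Let $x$ be an optimal solution of the subtour LP for costs $c\ge0$, and let $g$ be a depot cost. One can compute in polynomial time a tour $T$ with
\[
 c(T)\le74\,c(x),\qquad g(T)\le g(x).
\]
\end{theorem}

The main case is that of vertex weights. For weights $m_v\ge0$ with $m_r=0$, put $\cost(K)=\sum_vm_v\deg^-_K(v)$.

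\begin{proposition}[Vertex weights]\label{prop:vertex}
Let $x$ be a feasible subtour solution in a digraph $G$ on $V$, with $x(\delta^-(v))=1$ whenever $m_v>0$. For any depot cost $g$, one can compute in polynomial time a tour $T$ with $\cost(T)\le20\,m(V)$ and $g(T)\le g(x)$.
\end{proposition}

The algorithm for this proposition is Svensson's~\cite{Sve15}, with the last cover paid separately as in~\cite{STV20,TV22}. We use the two improvement tests of Vygen~\cite{Vyg26} and a quadratic version of the potential in~\cite[Lemma~6.2]{HY26}. Our only addition is the bound on $g$. Since it does not follow from the statements in those papers, we give the full proof.

If $m(V)>0$, first replace $m_v$ by $\lceil n\,m_v/m(V)\rceil$, where $n=|V|$. The new weights sum to at most $2n$, and zero weights remain zero. It thus suffices to prove $\cost(T)\le10\,m(V)$ for integer weights with $m(V)\le2n$.

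\subsection{A subtour cover that preserves the depot cost}
\begin{lemma}[Subtour cover]\label{lem:cover}
Let $V\setminus\{r\}$ be partitioned into sets that induce strongly connected subgraphs of $G$. One can compute in polynomial time an Eulerian multiset $F$ that enters every part, has $\deg^-_F(v)\le2$ whenever $m_v>0$, and satisfies $g(F)\le g(x)$.
\end{lemma}
\begin{proof}
Treat the parts $Z$ one at a time. Decompose the flow on arcs with an end in $Z$ into cycles inside $Z$ and passages. A passage consists of an entering arc, a path inside $Z$, and a leaving arc. The passages have total value at least one. Select passages of total value exactly one, and delete their flow inside $Z$. Move the ends in $Z$ of their entering and leaving arcs to a new vertex $z$, using parallel copies of these arcs where necessary. This does not change the flow entering any other part.

The final circulation has throughput one at each new vertex, throughput at most one at each vertex of positive weight, and depot cost at most $g(x)$. Compute an integral circulation of minimum depot cost under these throughput constraints. Decompose it into cycles and keep only those that contain a new vertex. There are at most $n$ of them.

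Each new vertex $z$ now has one entering and one leaving arc. Restore their original ends in $Z$, and join these ends by a simple path in $G[Z]$. The path has depot cost zero, and the restoration raises each indegree in $Z$ by at most one. The restored arc enters $Z$.
\end{proof}

\subsection{Initialization and restarts}
The \emph{slack} of a connected local Eulerian multigraph $K$ is
\[
 \sigma(K)=4\,m(V(K))-\cost(K).
\]
An \emph{initialization} consists of such multigraphs $K_1,\dots,K_k$, possibly single vertices, whose vertex sets $W_i$ partition $V\setminus\{r\}$. We require nonnegative slacks $\sigma_i=\sigma(K_i)$, and order them so that $\sigma_1\ge\dots\ge\sigma_k$. The \emph{index} of a local subgraph is the least $i$ such that it meets $W_i$.

For a local cycle $C$ of index $i$, write
\[
 s(C)=m(V(C)\cap W_i),\qquad t(C)=m(V(C)\setminus W_i).
\]
Call $C$ \emph{improving} if $t(C)>s(C)$ or $3s(C)+t(C)>\sigma_i$. Since $\cost(C)=s(C)+t(C)$, any other local cycle of index $i$ satisfies
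\begin{equation}\label{eq:nonimproving}
 \cost(C)\le2s(C),\qquad \cost(C)\le\sigma_i .
\end{equation}

\begin{lemma}[Restart]\label{lem:restart}
From an improving cycle, one can compute an initialization with a larger value of $\sum_j\sigma_j^2$.
\end{lemma}
\begin{proof}
Let $C$ have index $i$, and abbreviate $s=s(C)$ and $t=t(C)$. If $t>s$, take $K=K_i\cup C$, which has slack $\sigma_i+3t-s$. Otherwise take $K=C$, which has slack $3s+3t$. In either case $\sigma(K)>\sigma_i+2t$.

Let $I$ contain the indices $j\ne i$ such that $C$ meets $W_j$, and put $t_j=m(V(C)\cap W_j)$. Adding $K_j$ to $K$ changes the slack by $\sigma_j-4t_j$. Add each $K_j$ for which this is nonnegative, obtaining a connected multigraph $K^*$. As $t=\sum_{j\in I}t_j$,
\[
 \sigma(K^*)>\sigma_i+\sum_{j\in I}\bigl(2t_j+\max\{\sigma_j-4t_j,0\}\bigr)
 \ge\sigma_i+\frac12\sum_{j\in I}\sigma_j .
\]
Squaring and using $\sigma_i\ge\sigma_j$ for $j\in I$ gives $\sigma(K^*)^2>\sigma_i^2+\sum_{j\in I}\sigma_j^2$. Replace $K_i$ and the $K_j$ with $j\in I$ by $K^*$, and turn any vertices left over into singletons.
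\end{proof}

We begin with singletons. The potential is an integer of size at most $(4m(V))^2\le64n^2$, so there are $O(n^2)$ restarts. Each adds at most one cycle to the initialization.

\subsection{Merging the components}
Fix an initialization and set $H=\bigcup_iK_i$. The multigraph $H$ remains local and Eulerian throughout. One \emph{pass} consists of the following steps.
\begin{enumerate}
\item Apply Lemma~\ref{lem:cover} to the components of $H$. Decompose the local components of the cover into cycles, and delete each such cycle that lies within one component of $H$. Call the remainder $F$. If one of the remaining cycles is improving, apply Lemma~\ref{lem:restart} and start again from the new initialization. Otherwise set $X=\emptyset$.
\item If $H\cup F\cup X$ is connected on $V$, return it. Otherwise let $Z$ be its local component of largest index, say $i$.
\item If some local cycle of $G$ of cost at most $\sigma_i$ meets both $V(Z)$ and its complement, add one such cycle to $X$, charge it to $i$, and go to Step~2. Otherwise add to $H$ the arcs of $F\cup X$ in $Z$, and begin a new pass.
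\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:vertex}]
The search in Step~3 needs one shortest-path computation for each arc leaving $V(Z)$. Every insertion into $X$ merges two components. The deletions in Step~1 keep all arcs that enter a component of $H$, so $Z$ contains at least two components of $H$. Each completed pass therefore reduces their number. The running time is polynomial.

The output consists of the last $F$ and local Eulerian multigraphs. Its depot cost is thus $g(F)\le g(x)$. We bound its cost in three parts, for the final initialization.

First, the last $F$ costs at most $2m(V)$ by Lemma~\ref{lem:cover}.

Second, consider the cycles inserted in Step~3. Distinct local components have distinct indices. A cycle charged to $i$ therefore joins $W_i$ to $r$ or to a component of smaller index, and $i$ is not charged again in that pass. If the cycle is added to $H$, then $W_i$ lies in a component of $H$ of smaller index from then on. Hence at most one cycle in the output is charged to each index. Together with the initialization, these cycles cost at most
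\[
 \sum_i\bigl(\cost(K_i)+\sigma_i\bigr)=4m(V).
\]

Third, consider the cover cycles added to $H$. Suppose that a cycle of index $j$ is added as part of a component $Z$ of index $i$. Then $i\le j$ and $W_j\subseteq V(Z)$. The search in Step~3 failed, so every local cycle meeting both $V(Z)$ and its complement costs more than $\sigma_i\ge\sigma_j$. In later passes, $V(Z)$ lies within one component of $H$. A cover cycle of index $j$ that survives the deletion in Step~1 would meet $V(Z)$ and leave it. By~\eqref{eq:nonimproving} it would cost at most $\sigma_j$, which is impossible.

All cover cycles of index $j$ in $H$ thus come from a single cover. That cover visits each vertex of positive weight at most twice, so their values $s(C)$ sum to at most $2m(W_j)$. By~\eqref{eq:nonimproving}, they cost at most $4m(W_j)$. Summing over $j$ gives $4m(V)$, and the three parts total $10m(V)$.
\end{proof}

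\subsection{General costs}
\begin{proof}[Proof of Theorem~\ref{thm:depot}]
Use Lemma~\ref{lem:support} to obtain a strongly laminar instance $(G,\mathcal L,x,w)$ with $M=c(x)$. Its sets avoid $r$. Contract each maximal $L\in\mathcal L$ to a vertex of weight
\[
 m_L=\sum_{J\in\mathcal L:\,J\subseteq L}w_J,
\]
and give the other vertices weight zero. The weights sum to $M$. Each $G[L]$ is strongly connected, so a local cycle of the quotient extends to a local closed walk of $G$. Thus $g$ remains a depot cost, and Proposition~\ref{prop:vertex} applies to the contracted circulation.

Follow an Euler tour of its output. Replace each visit to a contracted set $L$ by a walk in $G[L]$ between the original entry and exit vertices. By Lemma~\ref{lem:consecutive}, we may assume that this walk, together with its entering arc, enters each $J\subseteq L$ of the family at most once. The resulting closed walk visits every maximal set and every vertex outside them. Its induced cost is at most $20M$, and its depot cost is at most $g(x)$.

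It remains to visit the interiors of the maximal sets. Fix such a set $L$ and a vertex $z\in L$. Start from the restriction of $x$ to $G[L]$. For each arc $e$ entering $L$, add $x_e$ times a walk in $G[L]$ from $z$ to the head of $e$. For each arc $e$ leaving $L$, add $x_e$ times a walk in $G[L]$ from the tail of $e$ to $z$. Choose all these walks by Lemma~\ref{lem:consecutive}.

The result is a circulation on $G[L]$. It enters each nonempty $S\subseteq L\setminus\{z\}$ with value at least $x(\delta^-(S))\ge1$, so it is a feasible subtour solution there. Both families of added walks have total value one. Hence the circulation enters each $J\subsetneq L$ of the family with value at most three, and it costs at most $3m_L$. Theorem~\ref{thm:atsp} gives a tour of $G[L]$ of cost at most $54m_L$ and depot cost zero. Adding these tours yields total cost at most $74M$.
\end{proof}

\section{Tours from a two-layer relaxation}\label{sec:layers}
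We now express the length of a route as a regret plus a depot cost. The parameter $\lambda$ below is the share of the depot cost that appears in the objective of the relaxation.

\begin{theorem}[Tour for a large radial bound]\label{thm:layers}
Given a rational $\lambda\in(0,1]$, one can compute in polynomial time a tour $T$ of $(V,d)$ with
\[
 d(T)\le\left(148+\frac2\lambda\right)\bigl(\OPT-(1-\lambda)\Delta\bigr).
\]
\end{theorem}

\subsection{The outward and inward layers}
Define a digraph $D$ on $r$ and two copies $v^+,v^-$ of each client. For all distinct clients $u,v$, its arcs have the following regret $h$ and second cost $g$:
\[
\begin{array}{lll}
 \text{arc}&h&g\\ \hline
 r\to v^+&0&0\\
 u^+\to v^+&d(r,u)+d(u,v)-d(r,v)&0\\
 v^+\to v^-&0&\ell(v)\\
 u^-\to v^-&d(u,v)+d(v,r)-d(u,r)&0\\
 v^-\to r&0&0
\end{array}
\]
The arcs in the first, third, and fifth rows are present for every client $v$. Regrets are nonnegative by the triangle inequality. The only way from the layer of copies $v^-$ to the other layer is through $r$, so $g$ is a depot cost.

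Project both copies of $v$ to $v$, and discard loops. Put $\phi(r)=0$, $\phi(v^+)=d(r,v)$, and $\phi(v^-)=-d(v,r)$. On every arc $pp'$ of $D$, the sum $h+g$ equals the length of its projection plus $\phi(p)-\phi(p')$. Therefore
\begin{equation}\label{eq:projection}
 \text{the projection of an Eulerian multiset $F$ in $D$ has length }h(F)+g(F).
\end{equation}

Set $c=h+\lambda g$. The \emph{two-layer LP} minimizes $c(x)$ over circulations $x\ge0$ on $D$ and values $z\ge0$ on the copies, subject to
\[
 \begin{aligned}
 z(v^+)+z(v^-)&\ge1&&\text{for every client }v,\\
 x(\delta^-(S))&\ge z(p)&&\text{whenever }p\in S\subseteq V(D)\setminus\{r\}.
 \end{aligned}
\]
Minimum-cut computations separate its constraints.

\begin{lemma}[Value of the relaxation]\label{lem:value}
The two-layer LP has optimum at most $\OPT-(1-\lambda)\Delta$.
\end{lemma}
\begin{proof}
Shortcut the routes of an optimal solution to cycles through $r$, keeping one visit to each of their clients. On each route choose a client $p$ maximizing $\ell(p)$. Lift the route to $D$ by using the copies $v^+$ up to $p$ and the copies $v^-$ from $p$ onwards. Let $x$ be the sum of the lifted cycles, and let $z$ indicate the copies that they visit. This pair is feasible.

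A route delivers at most one unit, and only to clients $v$ with $\ell(v)\le\ell(p)$. Summing over routes gives $g(x)\ge\Delta$. By~\eqref{eq:projection}, $h(x)+g(x)=\OPT$. Thus $c(x)=\OPT-(1-\lambda)g(x)\le\OPT-(1-\lambda)\Delta$.
\end{proof}

\subsection{Choosing a layer and rounding}
\begin{proof}[Proof of Theorem~\ref{thm:layers}]
Compute an optimum $(x,z)$ of the two-layer LP. Let $U$ consist of $r$ and the copies $p$ with $z(p)\ge1/2$. Every client has a copy in $U$.

Form a digraph $D'$ on $U$. For distinct $p,p'\in U$, include the arc $pp'$ if $D$ has a $p$--$p'$ path without $r$ as an interior vertex. Represent this arc by such a path of minimum $c$-cost, and let it inherit $h$ and $g$ from that path. The digraph $D'$ is strongly connected. Its local cycles expand to local closed walks of $D$, so $g$ is a depot cost on $D'$.

The circulation $2x$ supports a unit flow from $r$ to each other vertex of $U$. Scale it to an integral circulation, apply Theorem~\ref{thm:splitting} at every vertex outside $U$, discard loops, and scale back. Each resulting arc represents a walk of $D$ whose interior avoids $r$. We obtain a feasible subtour solution on $D'$ of cost at most $2c(x)$. This step is needed only for the analysis.

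Now compute an optimal subtour solution $x'$ on $D'$ for the costs $c$. Then $c(x')\le2c(x)$ and $g(x')\le c(x')/\lambda$. Theorem~\ref{thm:depot} gives a tour $T'$ of $D'$ with
\[
 h(T')+g(T')\le c(T')+g(T')\le\left(74+\frac1\lambda\right)c(x').
\]
Expand its arcs into paths of $D$ and project to $V$. The result is a tour, and~\eqref{eq:projection} and Lemma~\ref{lem:value} bound its length as claimed.
\end{proof}

\section{Routing guarantees}\label{sec:guarantees}
It remains to partition the tours constructed above.

\subsection{Matching the ATSP factor}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a rational $\rho$ with $R_*<\rho\le R_*+\varepsilon$. Apply Proposition~\ref{prop:partition}(ii) to the tour of Theorem~\ref{thm:credit}. The resulting unsplittable solution costs at most $d(T)+2\Delta\le\rho\LP$. It is feasible for every variant, and $\LP\le\OPT$. Letting $\varepsilon$ tend to zero gives the integrality bound.
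\end{proof}

\begin{remark}
The same proof applies to any algorithm that completes a backbone, in the sense of Theorem~\ref{thm:augment}, at cost $\rho(M-\cov(B))+\kappa\cov(B)$ with $\kappa\ge0$. It gives factor $\max\{\rho,\kappa+6\}$ for unit and splittable demands, and $\max\{\rho,\kappa+8\}$ for unsplittable demands.
\end{remark}

\subsection{The reduction from an arbitrary ATSP algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Put $\mu=\min\{1,(\alpha-2)/7\}$ and $\lambda=\mu/74$, so that $\eta=\mu^2/74=\mu\lambda$. Let $T$ be the shorter of the tours returned by the given ATSP algorithm and by Theorem~\ref{thm:layers}. We claim that
\begin{equation}\label{eq:combined}
 d(T)+\Delta\le(\alpha+1-\eta)\OPT .
\end{equation}

The routes of an optimal solution together form a tour, so $d(T)\le\alpha\OPT$. This proves~\eqref{eq:combined} if $\Delta\le(1-\eta)\OPT$. Otherwise $\OPT-(1-\lambda)\Delta\le(\lambda+\eta)\OPT$, and Theorem~\ref{thm:layers} gives
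\[
 d(T)\le\left(148+\frac2\lambda\right)(\lambda+\eta)\OPT=2(1+\mu)^2\OPT .
\]
Since $\eta\le\mu\le1$, we have $2(1+\mu)^2+\eta\le2+7\mu\le\alpha$. Together with $\Delta\le\OPT$, this proves~\eqref{eq:combined} in the remaining case.

For unit and splittable demands, apply Proposition~\ref{prop:partition}(i). For unsplittable demands, apply Proposition~\ref{prop:partition}(iii) with $\varepsilon=\eta/2$.
\end{proof}

\appendix
\section{Tour partitioning in directed metrics}\label{app:partition}
The following arguments are those of~\cite{HR85,AG87,AG90,FMRS22}. We insert only complete round trips, so symmetry is never needed.

\begin{proof}[Proof of Proposition~\ref{prop:partition}]
Shortcut $T$ to a cycle starting at $r$. Represent the clients, in tour order, by consecutive intervals of the real line of lengths $q_v$, each closed on the left and open on the right. For a spacing $\tau\in(0,1]$, place marks at $\theta+\tau\mathbb Z$, with $\theta$ uniform in $[0,\tau)$. A client is \emph{marked} if its interval contains a mark, which has probability at most $q_v/\tau$. Only polynomially many offsets give different sets of marked clients, so a best offset can be found deterministically.

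For (i), take $\tau=1$ and insert the round trip $v,r,v$ at each marked client. Each route delivers the demand between two consecutive marks. The expected added cost is at most $\Delta$. For unit demands, move $\theta$ down to a multiple of $1/Q$. The marked clients are unchanged, and no demand is split.

For (ii), take $\tau=1$ and insert $v,r,v,r,v$ at each marked client. The middle route serves $v$ alone. Each other route serves the unmarked clients between two consecutive marks. The expected added cost is at most $2\Delta$.

For (iii), fix a small rational $\xi>0$, and call $v$ \emph{large} if $q_v>\xi$. A route serves fewer than $1/\xi$ large clients. There are thus polynomially many feasible routes that visit each of their clients once and contain only large clients. Compute a minimum-cost fractional cover $y$ of the large clients by these routes, with $y_C\le1$. Its cost is at most $\OPT$, since an optimal solution can be shortcut to its large clients.

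Fix a rational $\gamma\in[\ln2,1]$, and select each route $C$ independently with probability $\gamma y_C$. The expected cost is at most $\gamma\OPT$. A large client remains unserved with probability at most $e^{-\gamma}\le1/2$. Set the demands of served clients to zero, and place marks with $\tau=1-\xi$. At a marked large client, insert two round trips as in (ii). At any other marked client, insert one round trip and let the arriving route serve that client. Every load is at most $\tau+\xi=1$.

The expected total cost is at most $d(T)+\gamma\OPT+\Delta/(1-\xi)$. Since $\Delta\le\OPT$, taking $\xi$ small and $\gamma$ close to $\ln2$ gives the stated bound. Finally, the method of conditional expectations derandomizes the selection of routes. Apply it to the cost of the selected routes plus the sum of $2q_v\ell(v)/\tau$ over the unserved large clients.
\end{proof}

\end{document}
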